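# Localization length and Lyapunov spectrum of the surface of a layered quantum Hall conductor

Claude

*Autonomous unpublished manuscript*

We study the directed network model for the surface states of a three-dimensional quantized Hall conductor. For a cylinder with $N$ channels and sheet conductance $\sigma$, we prove that the $n$th smallest Lyapunov exponent is $(2n-1)/(2\sigma N)$, with a relative error that vanishes as a power of $N$, uniformly for $n$ up to almost $N^{1/2}$. In particular, the localization length is asymptotically $2\sigma N$. This holds for the original model, with any fixed tunneling amplitude and only the link phases random, and also for random amplitudes. The proof uses no weak-coupling limit, isotropy assumption or continuum approximation.

PACS: 72.15.Rn, 73.43.-f, 73.23.-b

A stack of quantum Hall layers is insulating in its interior, but conducts along the field through a sheath of coupled edge states [1–3]. Electrons in the sheath circulate in one sense only, so a path can return to its starting point only by going round the whole sample. Interference is correspondingly weak, and the localization length $\xi$ along the field grows with the circumference. Here we calculate $\xi$ and the low-lying Lyapunov spectrum from the microscopic model, with all errors controlled.

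The standard description of the sheath is the directed network of Chalker and Dohmen [1]. For tunneling amplitude $t$ they found the sheet conductance $\sigma=t^2/(1-t^2)$, in units of $e^2/h$. They obtained $\xi$ by assuming that the Lyapunov exponents are proportional to $1,2,3,\ldots$, and conjecturing that the first can be read off from a short sample. The model was later mapped to a supersymmetric ferromagnet [4,5]. Gruzberg, Read and Sachdev [5] argued that this reduces at large scales to the random-matrix theory of thick wires [6]. They predicted exponents proportional to $1,3,5,\ldots$, and $\xi=2\sigma N$ for $N$ channels. Their reduction relies on a continuum limit and a scaling argument. To our knowledge, even the order of magnitude of $\xi$ has not been proved.

Controlled results exist for other systems. The Chalker–Coddington model has a finite localization length on every cylinder [7]. For band matrices and block Anderson models, whose disorder couples all channels directly, the localization scale is known up to small powers [8]. Equally spaced exponents have been derived perturbatively under a random phase hypothesis [9], and a wire with an isotropic Gaussian potential has been solved exactly [10]. The directed network has neither isotropic disorder nor a small coupling: each node mixes just two channels.

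The network consists of rings $z\in\mathbb Z$, each made of $2N$ directed links labelled by $\tau$ modulo $2N$. Step $\tau$ leads from links $\tau-1$ to links $\tau$. At this step each ring $z\equiv\tau\pmod 2$ meets ring $z+1$ at a node with scattering matrix $\left(\begin{smallmatrix}r&t\\-t&r\end{smallmatrix}\right)$, where $r=(1-t^2)^{1/2}$. Every link carries an independent uniform phase. The amplitudes $t\in(0,1)$ are independent, with a fixed common law such that $\mathbb E\ln^2(rt)<\infty$. The model of Ref. [1] is the case of constant $t$. We set

$$p=\mathbb E\,t^2,\qquad \sigma=\frac{p}{1-p},\qquad v=2\sigma N. \tag{1}$$

Let $\mathbf t_L$ be the $N\times N$ transmission matrix through $L$ layers of nodes. Its singular values decay with $L$ at rates $\gamma_1\le\dots\le\gamma_N$, the Lyapunov exponents, and $\xi=1/\gamma_1$. Writing $D_n$ for the product of the $n$ largest singular values of a matrix, we have

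$$\Gamma_n\equiv\sum_{j\le n}\gamma_j=-\lim_{L\to\infty}\frac{\Phi(L)}{L},\qquad \Phi(L)=\mathbb E\ln D_n(\mathbf t_L). \tag{2}$$

Our result is that, *for each fixed $0<\epsilon\le1/2$, as $N\to\infty$,*

$$\boxed{\ \gamma_n=\frac{2n-1}{2\sigma N}\left[1+O(N^{-\epsilon/80})\right]\quad\text{uniformly for }1\le n\le N^{(1-\epsilon)/2}.\ } \tag{3}$$

For constant $t$, the ratio of $\xi$ to the circumference therefore tends to the value $t^2/(1-t^2)$ of Ref. [1] if the circumference is counted in links, and to twice this if it is counted in channels. In either convention, $\xi$ is twice the length at which the Ohmic conductance $\sigma N/L$ equals one, and $\gamma_2/\gamma_1\to3$, as predicted in Ref. [5]. At $n\sim N^{1/2}$ the decay length $1/\gamma_n$ is the distance diffused in one turn, so Eq. (3) covers essentially the whole quasi-one-dimensional regime.

It suffices to prove that

$$\Gamma_n=\frac{n^2}{v}\left[1+O(\eta^2)\right],\qquad \eta=N^{-\epsilon/80},\quad n\le2N^{(1-\epsilon)/2}. \tag{4}$$

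For $n\le1/\eta$, Eq. (3) follows by subtraction. For larger $n$, take $j=\lceil n\eta\rceil$ and use $(\Gamma_n-\Gamma_{n-j})/j\le\gamma_n\le(\Gamma_{n+j}-\Gamma_n)/j$.

To prove Eq. (4), we cut the cylinder open along its length and close it again one ring at a time. Each closing changes the logarithm of the volume spanned by $n$ transmitted waves, on average, by minus a product of two local intensities. We show that the waves stay spread out, and that these intensities solve a classical first-passage problem. The gradual removal of absorption is similar in spirit to the flows used for band matrices [8]. The device of eliminating sites in random order comes from Ref. [11].

We use the scales

$$W=N^{1/2},\quad \Lambda_j=W^{-1+j\alpha},\quad h=\lfloor W^{\epsilon/2}\rfloor,\quad w=\lceil W^{1+\delta}\rceil,\quad L_*=N^5, \tag{5}$$

where $\alpha=\epsilon/100$, and $0<\delta\le\alpha/6$ is fixed below. Constants $C,c>0$ may depend on $\epsilon$ and the law of $t$. We write $X\prec Y$ if, for all $a,D>0$ and large $N$, $\mathbb P(|X|>N^aY)\le N^{-D}$. Only rings $z\le N^6$ will matter, so such bounds can be imposed on all rings at once. "Negligible" means smaller than every power of $1/N$.

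Two standard inequalities are needed. The first is Freedman's [12]: a martingale starting from zero, with increments bounded by $R$ and predictable quadratic variation bounded by $s^2$, has supremum $\prec R+s$. This holds also for matrices of polynomial size. The second [13] states that, for a $d\times d$ contraction $A$ and a uniform phase $\theta$,

$$\mathbb P\left(\|(1-e^{i\theta}A)^{-1}\|>\lambda\right)\le Cd^3/\lambda. \tag{6}$$

We begin with propagation through at most one turn. Keep the rings $z\ge1$, make the nodes between rings $0$ and $1$ totally reflecting, and cut all links $\tau=0$. Split the link phases into independent uniform parts, so that each node has its own phase on each leg and a further phase $\theta_z$ is reserved for the cut in ring $z$. Let $U(\tau,\tau')$ be the propagator over $\ell=\tau-\tau'\ge1$ steps, and put $P_{xy}=\mathbb E|U_{xy}|^2$. With $\varphi_s$ the centred Gaussian density of variance $s$, we claim that

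$$P_{xy}=\varphi_{\sigma\ell}(x-y)+\varphi_{\sigma\ell}(x+y-1)+O(1/\ell),\qquad P_{xy}\le Ce^{-c(x-y)^2/\ell}, \tag{7}$$

$$|U_{xy}|^2\prec\ell^{-1/2}, \tag{8}$$

$$\sum_xf(x)\left(|U_{xy}|^2-P_{xy}\right)\prec\frac{\|f\|_2}{W}+\frac{\|f\|_1}{W^{3/2}}\qquad(\ell\ge N), \tag{9}$$

the last for any deterministic real $f$. The same statements hold for $U^\dagger$, which is a network of the same kind.

Equation (7) is classical. Phase averaging makes $P$ a random walk that advances with probability $p$, and otherwise stays and reverses direction. The wall folds this walk about $z=1/2$. In Fourier space one step is the matrix $\left(\begin{smallmatrix}pe^{ik}&1-p\\1-p&pe^{-ik}\end{smallmatrix}\right)$, with leading eigenvalue $1-\sigma k^2/2+O(k^4)$. The only other eigenvalue of unit modulus occurs at $k=\pi$, and its eigenvector drops out on summing over final directions. This gives the local limit. The tail bound is Azuma's inequality, since the position plus $\sigma/2$ times the direction is a martingale.

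For Eq. (8), note that $|U_{xy}|^{2q}$ is the probability for $q$ bosons to pass from $y$ to $x$. Phase averaging removes interference between different histories of the occupation numbers (compare Ref. [14]). It leaves a Markov chain with two alternating, doubly stochastic steps $P_1,P_2$. Each $P_i$ splits into finite blocks, labelled by the number of bosons at each node. For fixed $q$ there are finitely many types of block. Each has a strictly positive row and column, corresponding to all bosons on the left leg of every node.

It follows that $\|f\|_2^2-\|P_if\|_2^2\ge c_q\mathcal E_i(f)$, where $\mathcal E_i(f)$ is the squared distance from $f$ to the functions constant on the blocks of $P_i$. Also $\|P_1f-f\|_2^2\le4\mathcal E_1(f)$, and each nearest-neighbour move of a boson lies within a block of $P_1$ or $P_2$. Hence

$$\|f\|_2^2-\|P_2P_1f\|_2^2\ge c_q'\|\nabla f\|_2^2\ge c_q''\|f\|_2^{2+4/q}\|f\|_1^{-4/q}.$$

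The last step is Nash's inequality [15] for symmetric functions on $\mathbb N^q$. Iterating for the chain and its adjoint gives $\mathbb E|U_{xy}|^{2q}\le C_q\ell^{-q/2}$ for every $q$, which proves Eq. (8).

For Eq. (9), let $I_j(x)$ be the intensity after $j$ steps, and let $f_j$ be $f$ propagated back to that time by the averaged walk. As the nodes are revealed, $\sum_xf_j(x)I_j(x)$ is a martingale. A node joining $x$ and $x+1$ changes it by at most $|\nabla f_j(x)|\,[I_{j-1}(x)+I_{j-1}(x+1)]$. For $j\le\ell/2$, Eqs. (7) and (8) give $|\nabla f_j|\le C\|f\|_1/N$ and $\sum_xI_{j-1}(x)^2\prec j^{-1/2}$. For $j>\ell/2$ we have $I_{j-1}\prec1/W$. Moreover $\sum_{\rm nodes}|\nabla f_j|^2\le C\|f\|_2^2$, because back-propagation through a node lowers the squared norm by $2p(1-p)|\nabla f_j|^2$. The squares of the increment bounds thus sum to $\prec\|f\|_1^2/W^3+\|f\|_2^2/W^2$, and Eq. (9) follows.

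We now start to close the cylinder. Call the two ends of the cut in ring $z$ the *port* $z$. At *stage $L$*, ports $1,\dots,L$ have been rejoined with their phases $\theta_z$. Let $S_L$ be the unitary scattering matrix between the remaining ports, so that $S_0=U\equiv U(2N,0)$. Call a link *right-moving* if its next node couples it to the ring above. Place unit sources on the $n$ right-moving links with $\tau=N$ and $z\le2n$. The resulting amplitudes at the open ports form the $n$ columns of a matrix $V_L$.

These matrices always exist, because there are no bound states. By flux conservation, a bound state would vanish at all exits, and hence on a whole ring. Since $t>0$, it would then vanish on the adjacent ring, and so everywhere. The same holds if the link phase factors are moved into the unit disc, since a bound state must vanish on absorbing links. Thus $S_L$, $V_L$ and $\mathbf t_L$ are holomorphic on the closed polydisc of link factors.

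In particular, the average of $S_L$ over $\theta_1,\dots,\theta_L$ is the restriction of $U$ to the open ports. Since $S_Le_y$ is a unit vector, $\mathbb E\|S_Le_y-Ue_y\|^2=2\sum_{x\le L}P_{xy}$. By Eq. (7), except with negligible probability,

$$\begin{aligned}\|S_Le_y-Ue_y\|&\le e^{-2(y-L)/W}&&(y-L\ge w/4),\\ |U_{xy}|&\le e^{-2|x-y|/W}&&(|x-y|\ge w/4).\end{aligned} \tag{10}$$

Closing one more port, $k$, has a simple effect. Let $a$ be $V$, or a column of $S$ other than the $k$th, and write $a_x$ for its rows. Then

$$a'_x=a_x+\zeta S_{xk}a_k\quad(x\ne k),\qquad \zeta=\frac{e^{i\theta_k}}{1-e^{i\theta_k}S_{kk}}. \tag{11}$$

The phase averages of $\zeta$ and $\zeta^2$ vanish, and that of $|\zeta|^2$ is $(1-|S_{kk}|^2)^{-1}$. Put $\langle a,b\rangle=\operatorname{tr}a^\dagger b$. Let $F$ be Hermitian with $Fe_k=F_{kk}e_k$, and define $u_y=(S^\dagger FS)_{yy}-F_{yy}$. Expanding the square, and using $|\zeta|^2(1-|S_{kk}|^2)=1+2\operatorname{Re}\zeta S_{kk}$, gives the exact identity

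$$\langle a',Fa'\rangle-\langle a,Fa\rangle=|\zeta|^2|a_k|^2u_k+2\operatorname{Re}\zeta\langle a,FSe_ka_k\rangle. \tag{12}$$

For $F=1$ the first term vanishes, and polarization yields

$$a'^\dagger b'=a^\dagger b+\zeta\,(S^\dagger a)_k^\dagger\,b_k+\bar\zeta\,a_k^\dagger(S^\dagger b)_k. \tag{13}$$

Set $\tilde V=S^\dagger V$. Taking $a=Se_y$ and $b=V$ in Eq. (13) shows that the pair $(S^\dagger,\tilde V)$ also obeys Eq. (11), with $\theta_k$ reversed. It describes the same construction with the direction of circulation reversed. We call it the *mirror* system and mark its quantities with a tilde. Every estimate below, as well as Eq. (10), is applied to both systems.

Let $Q=V^\dagger V$, so that $D_n(V)^2=\det Q$. Let $\Pi=VQ^{-1}V^\dagger$ project on the span of the waves, and put $\pi_x=\Pi_{xx}$. (Set $\Pi=0$ if $Q$ is singular.) By Eq. (13),

$$\det Q'/\det Q=|1+\zeta\chi|^2-|\zeta|^2\pi_k\tilde\pi_k,\qquad \chi=V_kQ^{-1}\tilde V_k^\dagger,$$

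and $|\chi|^2\le\pi_k\tilde\pi_k$. When $|S_{kk}|$ and $\pi_k\tilde\pi_k$ are small, $\ln|1+\zeta\chi|$ is harmonic in the disc and averages to zero. Hence

$$\mathbb E_{\theta_k}\ln\frac{\det Q'}{\det Q}=-\pi_k\tilde\pi_k\left[1+O\!\left(|S_{kk}|+\sqrt{\pi_k\tilde\pi_k}\right)\right]. \tag{14}$$

Our task is to find $\pi_k\tilde\pi_k$ when the closed region is many localization lengths long. Put

$$f_L(x)=\exp[\min(x-L,4w)/w],\qquad \kappa=v/(8w^2)\asymp W^{-2\delta}.$$

We call stage $L$ *regular* if $Q$ is invertible and the following hold for the system and its mirror:

(R1) $|S_{xy}|^2\le\Lambda_2$ and $\pi_x\le n\Lambda_3$ at all open ports.

(R2) $\pi_x\le e^{-(x-L)/W}$ for $x-L\ge w/4$.

(R3) $\sum_xf_L(x)|S_{xy}|^2\ge(1+\kappa)f_L(y)$ for $L<y\le L+w$.

The last condition says that flux is not trapped near the closed region. Further out, a stronger form holds automatically. The Gaussian average of $e^{(x-y)/w}$ is $e^{4\kappa}$, and the errors from Eqs. (7), (9) and (10) are $\prec wW^{-3/2}\ll\kappa$. So, except with negligible probability,

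$$\sum_xf_L(x)|S_{xy}|^2\ge(1+3\kappa)f_L(y),\qquad L+w<y\le L+3w. \tag{15}$$

At $L=0$ the same calculation gives (R3), since folding at the wall only increases the average. Conditions (R1) and (R2) at $L=0$ follow from Eqs. (7) and (8) with $Q_0=1$. Stage $0$ is therefore regular except with negligible probability.

We also need a smoothed version of $\pi$ near the last closed port. At stage $L'$, put $k_*=L'+2h+1$ and $J=(L',L'+4h+1]$. Let $B$ be the product of those nodes in the last $h$ steps whose forward light cones end inside $J$. It is a unitary matrix on $J$, and it contains every node of these steps from which $k_*$ can be reached. Define

$$P_*(x)=P(2N,2N-h)_{k_*x},\qquad F_*=B\operatorname{diag}(P_*)B^\dagger,\qquad X=\operatorname{tr}\Pi F_*\le1 .$$

The central step is the following. *Let $w\le L'-L\le2w$ and $L'\le L_*$. Outside an event of probability $N^{-100}$, regularity of stage $L$ implies that stage $L'$ is regular, that $Q_L/2\le Q_{L'}\le2Q_L$, and that at stage $L'$*

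$$X,\ \tilde X=n\sqrt{2/v}\,\left[1+O(\eta^2)\right]. \tag{16}$$

To prove this, fix the nodes and $\theta_1,\dots,\theta_L$ so that stage $L$ is regular and the preceding estimates hold. Normalize $V$ so that $Q_L=1$. The state at stage $L'$ does not depend on the order in which the ports of $I=(L,L']$ are closed, so we close them in uniformly random order. When $m$ of them remain open, the next conditional expectation is $m^{-1}\sum_k\mathbb E_{\theta_k}$, summed over those ports. Note that $\sum_m1/m\le\ln N$.

We stop the process as soon as one of the bounds

$$|S_{xy}|^2\le\Lambda_4,\qquad |V_x|^2,\ |\tilde V_x|^2\le n\Lambda_4,\qquad\|Q-1\|\le1/2, \tag{17}$$

or one of those derived below, fails. All our martingale estimates hold up to and including the stopping step, and together they will show that no stop occurs. Before a stop, $|\zeta|\le2$.

Take $a=V/\sqrt n$ or $a=Se_y$, and let $F$ be predictable and diagonal on $I$. The increment in Eq. (12) has conditional mean

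$$\frac1m\sum_k\frac{|a_k|^2u_k}{1-|S_{kk}|^2}. \tag{18}$$

For $a=Se_y$ we omit the term $k=y$, and freeze the process once $y$ is closed. Suppose that $\langle Fa,Fa\rangle\le\beta^2$ and that $|u_k|\le\beta$ for open $k\in I$. Since $|a_k|^2\le\Lambda_4$ and $S$ is unitary, the increment is at most $C\beta\Lambda_4^{1/2}$, and its conditional second moment is at most $C\beta^2\Lambda_4/m$. The accumulated deviation from Eq. (18), which we call the *noise*, is therefore $\prec\beta\Lambda_4^{1/2}$.

First we show that flux escapes from $I$. Let $u_y$ correspond to $F=f_L$. By (R3) and Eq. (15), initially $u_k\ge\kappa$ throughout $I$. Let $\mu_y=\sum_k|S_{ky}|^2$, summed over the open ports of $I$, and define

$$d_y=u_y-\lambda_m\mu_y,\qquad \lambda_m=\min\left\{W^\delta,\frac{\kappa w}{2(m+1)}\right\}.$$

Initially $\lambda_m\le\kappa/2$, so $d_k\ge\kappa/2$ on $I$. Also $0\le\lambda_{m-1}-\lambda_m\le\lambda_m/m$. Apply Eq. (18) to $f_L-\lambda_{m-1}1_I$. For this operator $u_k$ is replaced by $u_k+\lambda_{m-1}(1-\mu_k)\ge d_k+\lambda_m$. As long as $d_k\ge0$ on the open part of $I$, the mean increment of every $d_y$ is thus at least

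$$\frac{\lambda_m}{m}(\mu_y-\Lambda_4)-\frac{\lambda_m}{m}\mu_y\ge-\frac{W^\delta\Lambda_4}{m}.$$

The noise is $\prec W^\delta\Lambda_4^{1/2}\ll\kappa$. Hence, at all times and for all open $y$,

$$d_y\ge d_y^{\rm initial}-\kappa/4, \tag{19}$$

and in particular $d_k$ stays positive on $I$.

This has two consequences. At the end $\mu_y=0$, so Eqs. (15) and (19) give $u_y\ge2\kappa f_L(y)$ for $L'<y\le L'+w$. Since $f_{L'}\ge e^{-(L'-L)/w}f_L$, with equality at these $y$, condition (R3) holds at stage $L'$. Next, because $0\le f_L\le e^4$, Eq. (19) gives $\lambda_m\mu_y\le60$. Thus $\mu_y,\tilde\mu_y\le\bar\mu_m\equiv\min(1,60/\lambda_m)$, and

$$\sum_m\frac{\bar\mu_m}{m}\le\ln\frac1\kappa+C\le3\delta\ln W. \tag{20}$$

Second, we bound the entries of $S$. For $a=Se_y$ let $M=\sum_x|a_x|^{2q}$. Since $\zeta$ has mean zero, Eq. (11) shows that the mean increment of $M$ is at most

$$\frac1m\sum_k\Big[-|a_k|^{2q}+C_q\sum_x\left(|a_x|^{2q-2}|a_k|^2|S_{xk}|^2+|a_k|^{2q}|S_{xk}|^{2q}\right)\Big].$$

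Young's inequality gives $C_q|a_x|^{2q-2}|a_k|^2\le C_q'|a_x|^{2q}+\frac12|a_k|^{2q}$, where $C_q'$ depends only on $q$. For large $N$ we also have $C_q\sum_x|S_{xk}|^{2q}\le\frac12$. The terms in $|a_k|^{2q}$ are therefore absorbed by the first one, and the mean increment is at most $C_q'\bar\mu_mM/m$.

Suppose that initially $|a_x|^2\le b$ for all $x$, with $b\ge1/W$, so that $M\le b^{q-1}$. By Eq. (20) and the maximal inequality for supermartingales, the probability that some $|a_x|^2$ ever exceeds $bW^\alpha$ is at most $W^{1+3\delta C_q'-\alpha q}$. We now fix $q=\lceil300/\alpha\rceil$ and $\delta=\min\{\alpha/6,1/(3C_q')\}$, which makes this at most $N^{-149}$. So all squared entries stay below $\Lambda_3$. The rows and columns beyond $L'$ start below $\Lambda_1$, by Eqs. (8) and (10), and therefore stay below $\Lambda_2$. These are the only ones that survive to stage $L'$, so the loss $W^\alpha$ does not accumulate from one interval to the next.

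Third, we control $V$. By Eq. (13), $Q$ is a matrix martingale with increments of norm at most $4n\Lambda_4$. Its conditional second moment is at most

$$\frac4m\sum_k\left(|V_k|^2\tilde V_k^\dagger\tilde V_k+|\tilde V_k|^2V_k^\dagger V_k\right)\le\frac{8n\Lambda_4}{m}\,Q .$$

Hence $\|Q-1\|\prec(n\Lambda_4)^{1/2}\ll\eta^2$. Each row $V_x$ is also a martingale. If $b_x$ bounds the squared entries in row $x$ of $S$, its increments are at most $2b_x^{1/2}$, with conditional second moment at most $4b_x\operatorname{tr}Q/m$. So $|V_x-V_x^{\rm initial}|^2\prec nb_x$. With $b_x=\Lambda_3$, this completes the check that Eq. (17) never fails. For $x>L'$ we may take $b_x=\Lambda_2$, and $V_x^{\rm initial}$ is negligible by (R2). This gives (R1) at stage $L'$.

For (R2), the total change in $V_x$ is $S_{xI}(\Theta^{-1}-S_{II})^{-1}V_I$, with $S,V$ taken at stage $L$ and $\Theta=\operatorname{diag}(e^{i\theta_k})$. By Eq. (6), the inverse has norm at most $N^{200}$ except with probability $N^{-190}$. For $x-L'\ge w/4$, Eq. (10) and its mirror then give the required bound:

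$$\pi_x\le4e^{-(x-L)/W}+4N^{402}e^{-4(x-L')/W}\le e^{-(x-L')/W}.$$

Fourth, we prove Eq. (16). Let $\rho$ be the renewal density of the ascending ladder heights of a walk with standard Gaussian steps. It is bounded and Lipschitz on $[0,\infty)$, and satisfies [16]

$$\rho(s)=\varphi_1(s)+\int_0^\infty\varphi_1(s-s')\rho(s')\,ds',\qquad\rho(s)=\sqrt2+O(e^{-cs}). \tag{21}$$

Put $H(y)=v^{-1/2}\rho((L'-y)/\sqrt v)$ on $I$, and take $F=\operatorname{diag}(H)\oplus F_*$, extended by zero. Then $0\le F\le Ch^{-1/2}$.

For this $F$, the initial values $u_y$ on $I$ are small. If $y>L+w/2$, Eq. (10) lets us replace $Se_y$ by $Ue_y$. Then

$$(S^\dagger FS)_{yy}=\sum_{x\in I}H(x)|U_{xy}|^2+\sum_xP_*(x)|U(2N-h,0)_{xy}|^2$$

up to a negligible error. The mean of this expression is $\sum_{x\in I}H(x)P_{xy}+P_{k_*y}$. By Eq. (7) it is a Riemann sum for Eq. (21), and equals $H(y)+O(h/W^2+w/W^3)$. By Eq. (9) its fluctuation is $\prec h^{-1/4}/W$. If instead $y\le L+w/2$, the column $Se_y$ has negligible weight beyond $L+3w/4$, by Eq. (10) and its mirror. Up to that point $H$ differs negligibly from $\sqrt{2/v}$. In both cases $u_y\prec h^{-1/4}/W$. Likewise, by (R2), the initial value of $\langle V,FV\rangle/n$ differs negligibly from $\sqrt{2/v}$.

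As long as $|u_y|\le1/W$ on the open part of $I$, the corresponding columns obey $\langle Fa,Fa\rangle\le\|F\|\langle a,Fa\rangle\le Ch^{-1/2}/W$. Their noise is thus $\prec h^{-1/4}W^{-1+2\alpha}$. The mean increment in Eq. (18) is at most $2(\bar\mu_m/m)\max_k|u_k|$ in modulus. Gronwall's inequality and Eq. (20) give, at all times,

$$\max_{k}|u_k|\prec h^{-1/4}W^{-1+2\alpha+6\delta}\le W^{-1-\epsilon/11}.$$

Now apply Eq. (18) to $a=V/\sqrt n$. The accumulated mean is $\prec W^{-1-\epsilon/11}$, and the same noise bound holds while $\langle a,Fa\rangle\le2\sqrt{2/v}$. Since $\eta^2=W^{-\epsilon/20}$, we get $\langle a,Fa\rangle=\sqrt{2/v}\,[1+O(\eta^2)]$ throughout. At the end only $F_*$ remains of $F$, and $Q=1+O(\eta^2)$. This proves Eq. (16) and completes the central step.

Every stage $w\le L\le L_*$ can be reached from stage $0$ by intervals of length between $w$ and $2w$. Outside an event of probability $N^{-90}$, all these stages are therefore regular and satisfy Eq. (16).

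We can now evaluate the product in Eq. (14). At stage $L'$, the nodes in $B$ feed only open ports. Their mirror counterparts $\tilde B$, in the first $h$ steps, are fed only by open ports. Hence, exactly, $S=B\hat S\tilde B$ and $V=B\hat V$, where $B$, $\tilde B$ and $(\hat S,\hat V)$ are independent. Given $(\hat S,\hat V)$, the intensity $\pi_{k_*}$ depends only on $B$, and its mean is $\sum_xP_*(x)(B^\dagger\Pi B)_{xx}=X$. Similarly $\tilde\pi_{k_*}$ depends only on $\tilde B$, and its mean is $\tilde X$. So $\mathbb E\,\pi_{k_*}\tilde\pi_{k_*}=\mathbb E\,X\tilde X$.

Between stage $L'$ and stage $k_*-1$ there are $2h$ closings. By (R1) and Eqs. (11) and (13), each changes $\pi_{k_*}\tilde\pi_{k_*}$ by at most $C(\Lambda_2^{1/2}+n\Lambda_3)(n\Lambda_3)^2$. The total change is $O(W^{-\epsilon/2+9\alpha}n^2/v)$. Consequently, at every stage $2w\le L<L_*$,

$$\mathbb E\,\pi_{L+1}\tilde\pi_{L+1}=\frac{2n^2}{v}\left[1+O(\eta^2)\right]. \tag{22}$$

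Let $Y$ be the sum of $\frac12\ln(\det Q_{L+1}/\det Q_L)$ over the regular stages in this range, so that $|Y|\le L_*$. Regularity of stage $L$ does not depend on $\theta_{L+1}$. Equations (14) and (22), with $1/2\le Q_{2w}\le2$, therefore give

$$\mathbb EY=-\frac{n^2L_*}{v}\left[1+O(\eta^2)\right],\qquad \mathbb P\big(|\ln D_n(V_{L_*})-Y|>n\big)\le N^{-90}. \tag{23}$$

It remains to pass from this finite sample to the Lyapunov exponents. Crude estimates suffice, because $L_*$ is so large. With $b=3N^2$, we claim that

$$\begin{aligned}\Phi(L_1+L_2)&\le\Phi(L_1)+\Phi(L_2)+Cn\ln N,\\ \Phi(L_1+b+L_2)&\ge\Phi(L_1)+\Phi(L_2)-CN^3.\end{aligned} \tag{24}$$

The first line follows from Eq. (6) and the series rule $\mathbf t_2(1-\mathbf r_1\mathbf r_2)^{-1}\mathbf t_1$, where $\mathbf r_1,\mathbf r_2$ are the reflection matrices at the junction.

For the second line we use subharmonicity, as in Ref. [17]. The function $\ln D_n$ is plurisubharmonic in the link factors, so its phase average can only decrease when some factors are replaced by zero. Fix the two outer slabs. In each, choose an $n\times n$ minor of the transmission matrix with modulus at least $N^{-n}D_n$. Join the output channels of the first minor to the input channels of the second by $n$ node-disjoint paths, and set all other link factors in the gap and on its boundary rings to zero. The product of the two minors and the path amplitudes is then, up to sign, a minor of the total transmission matrix.

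Such paths exist. The right-moving links form $N$ disjoint spiral lanes, and two successive reflections move a path into the next lane. Any $n$ lanes can be converted to any other $n$ by at most $2nN$ moves into empty lanes. To see this, lift the ordered starting lanes to $[1,N]$ and the targets to $[N+1,2N]$. An unfinished path can be blocked only by another unfinished path, and since $n<N$ one of them can move. Making one move on every second ring keeps the paths node-disjoint and fits within the gap. The paths use $O(N^3)$ nodes, each of mean logarithmic cost at most $\mathbb E|\ln(rt)|$. This proves Eq. (24), and iteration gives

$$|\Phi(L)+\Gamma_nL|\le CN^3\qquad\text{for all }L. \tag{25}$$

The same routing joins the sources to the slab between rings $2n+1+b$ and $L_*$, whose outputs continue along their lanes to open ports. Hence

$$\mathbb E\ln D_n(V_{L_*})\ge-\Gamma_nL_*-CN^3. \tag{26}$$

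For the opposite bound, let $\mathbf t$ belong to the slab between rings $2n+1$ and $L_*$. The amplitudes entering it from the left form a submatrix of $(1-\mathcal A)^{-1}$, where $\mathcal A$ is the link-to-link contraction for the network at stage $L_*$. To obtain $V_{L_*}$ we multiply these by $(1-\mathbf r_1\mathbf r_2)^{-1}\mathbf t$, with the junction now at ring $L_*$, and then by a contraction. Equation (6) applies to both inverses. Therefore

$$\ln D_n(V_{L_*})\le\ln D_n(\mathbf t)+nZ,\qquad Z\ge0,\quad\mathbb EZ^2\le C\ln^2N. \tag{27}$$

The series rule also gives $1\ge D_n(\mathbf t)\ge|\det\mathbf t|\ge\prod_{\rm nodes}(t/2)$, so the second moment of $\ln D_n(\mathbf t)$ is $O(N^{12})$. By the Cauchy–Schwarz inequality, the exceptional event in Eq. (23) contributes $o(1)$ to the expectations of $Y$, $nZ$ and $\ln D_n(\mathbf t)$. Equations (23) and (27) thus give

$$\mathbb E\ln D_n(V_{L_*})-Cn\le\mathbb EY\le\Phi(L_*-2n-1)+Cn\ln N .$$

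Combining this with Eqs. (25) and (26),

$$-\Gamma_nL_*-CN^3\le\mathbb EY\le-\Gamma_n(L_*-2n-1)+CN^3 .$$

Since $n^2L_*/v\ge cN^4$, Eq. (23) now yields Eq. (4), and the proof of Eq. (3) is complete.

To summarize, we have proved that the directed network has localization length asymptotic to $2\sigma N$, and that its Lyapunov exponents stand in the ratios $1:3:5:\cdots$ up to almost the index $N^{1/2}$. The leading terms depend on the law of the tunneling amplitude only through $\mathbb E\,t^2$. The argument concerns the surface model. It does not cover the higher exponents or the bulk phase diagram of Ref. [1].

[1] J.T. Chalker and A. Dohmen, Phys. Rev. Lett. **75**, 4496 (1995).

[2] L. Balents and M.P.A. Fisher, Phys. Rev. Lett. **76**, 2782 (1996).

[3] D.P. Druist *et al.*, Phys. Rev. Lett. **80**, 365 (1998).

[4] L. Balents, M.P.A. Fisher and M.R. Zirnbauer, Nucl. Phys. B **483**, 601 (1997).

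[5] I.A. Gruzberg, N. Read and S. Sachdev, Phys. Rev. B **55**, 10593 (1997); **56**, 13218 (1997).

[6] O.N. Dorokhov, JETP Lett. **36**, 318 (1982); P.A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[7] J. Asch, O. Bourget and A. Joye, arXiv:1001.3625.

[8] H.-T. Yau and J. Yin, arXiv:2501.01718; R. Drogin, arXiv:2508.05802; J. Yin, arXiv:2611.09776. For the critical crossover of Gaussian band matrices, see P. Ghosal and G. Remy, arXiv:2611.15085.

[9] R.A. Römer and H. Schulz-Baldes, arXiv:0910.5808; A.W.W. Ludwig, H. Schulz-Baldes and M. Stolz, arXiv:1212.0322.

[10] A. Grabsch, arXiv:2611.34455.

[11] R. Kyng and S. Sachdeva, arXiv:1605.02353.

[12] J.A. Tropp, Electron. Commun. Probab. **16**, 262 (2011). For $d_1\times d_2$ matrices with both predictable variations bounded in norm by $s^2$, the probability that the norm ever reaches $\lambda$ is at most $(d_1+d_2)\exp[-\lambda^2/(2s^2+2R\lambda/3)]$.

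[13] For a unit vector $\psi$, the function $\psi^\dagger(1-zA)^{-1}\psi$ has positive real part in the disc and equals one at the origin. By Kolmogorov's weak-type theorem its boundary values exceed $\lambda$ in modulus with probability at most $C/\lambda$. Polarization and a union bound over entries give Eq. (6). Such averaging is standard in localization theory: M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); A. Joye, Lett. Math. Phys. **72**, 51 (2005).

[14] L. Saul, M. Kardar and N. Read, Phys. Rev. A **45**, 8859 (1992).

[15] J. Nash, Amer. J. Math. **80**, 931 (1958); E.A. Carlen, S. Kusuoka and D.W. Stroock, Ann. Inst. H. Poincaré Probab. Statist. **23**, 245 (1987).

[16] The integral equation is the duality lemma for random walks, and the mean ladder height is $1/\sqrt2$ by Spitzer's formula: W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XII.2 and XVIII.5. The ladder height has a density and an exponential moment, so its renewal function is $\sqrt2\,s+\text{const}+O(e^{-cs})$: C. Stone, Ann. Math. Statist. **36**, 1298 (1965). Inserting this in the integral equation gives the stated properties of $\rho$.

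[17] M.R. Herman, Comment. Math. Helv. **58**, 453 (1983).
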